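\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\bf Definition}
\newtheorem{remark}[theorem]{\indent\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title{\uppercase{Periodic Problem for Mean Curvature Flow with Moving Boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every periodically moving closed submanifold of codimension two in $\R^n$, $n\ge3$, bounds an integral Brakke flow with the same period. The boundary may be knotted, disconnected or non-orientable, and the amplitude and speed of its motion are arbitrary. The flow satisfies the boundary condition $|\nu|\le1$ which White (2021) imposed for the initial value problem. As an application we solve Plateau's problem for rotating solitons with any angular velocity. Since elliptic regularization does not respect periodicity, we work with periodic solutions of the Allen--Cahn equation on a line bundle. The main estimate says that any such solution pulls on the boundary with at most the tension of one sheet, up to an error which vanishes in the limit.
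\end{abstract}

\section{Introduction}

Let $n\ge3$ and let $\Gamma_t$, $t\in\R$, be a closed submanifold of codimension two in $\R^n$ which moves with period $T$. The subject of this paper is the following problem for hypersurfaces $M_t$:
\begin{equation*}
\text{(MP)}\quad
\begin{cases}
~V=H &\text{on } M_t,\\
~\partial M_t=\Gamma_t,\\
~M_{t+T}=M_t,
\end{cases}
\end{equation*}
where $V$ is the normal velocity and $H$ is the mean curvature vector. Solutions are understood in the sense of Brakke \cite{Br}; see Section 2. For $n=3$, (MP) describes a film, subject to surface tension and friction, whose wire frame is deformed periodically. If the frame is at rest, the solutions are the minimal surfaces spanning it.

The initial value problem with prescribed boundary was solved for graphs by Huisken \cite{Hu}. White \cite{Wh} developed a general theory of Brakke flows with fixed or moving boundary, and constructed such flows by Ilmanen's elliptic regularization \cite{Il2}. Stuvard--Tonegawa \cite{ST} constructed multiphase flows with fixed boundary in convex domains. Another approach is through the Allen--Cahn equation, whose solutions converge in the interior to integral Brakke flows by the work of Ilmanen \cite{Il1}, Soner \cite{So} and Tonegawa \cite{To}. Dirichlet conditions were studied by Giga--Onoue--Takasao \cite{GOT} under a hypothesis on the discrepancy at the boundary. In the stationary case, Fr\"ohlich--Struwe \cite{FS} prescribed an arbitrary boundary $\Gamma$ by replacing functions with sections of a line bundle over $\R^n\setminus\Gamma$. Guaraco--Lynch \cite{GL} proved convergence of critical sections up to $\Gamma$, assuming a bound for the energy.

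A special class of solutions is formed by the rotating solitons $M_t=e^{tA}M$, where $A$ is a skew matrix \cite{HS}. They satisfy
\begin{equation}\label{rot}
H=(Ax)^\perp\ \text{ on } M .
\end{equation}
Translating and self-similar solitons are minimal for a conformal metric, so one can find them by minimizing area. This is not so for \eqref{rot}, because $Ax$ is not a gradient; see Hungerb\"uhler--Mettler \cite{HM}.

Much less is known about periodic solutions than about the initial value problem. For graphs there is the theory of periodic quasilinear parabolic equations, which rests on gradient estimates (see, e.g., \cite{Li}). Outside that setting we know of no general existence theorem for (MP), or for \eqref{rot} with prescribed boundary. The usual methods meet three obstacles. The flow develops singularities and is not unique, so there is no Poincar\'e map. The weight $e^{-t/\e}$ of elliptic regularization is not periodic. Finally, a film spanning a knot has no inside and outside, so solutions are not ordered.

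The purpose of this paper is to solve (MP) for every smooth periodic motion of the boundary. The results are stated in Section 2 and proved in Section 3. In Section 4 we apply them to \eqref{rot}. The Appendix contains the proof of the estimate on which the boundary condition depends.

We use the line bundle of \cite{FS} and \cite{GL}, and the interior theory of \cite{Il1}, \cite{So}, \cite{To}. As no initial surface is given, the area must be bounded by means of the equation alone. We estimate first the dissipation, then the time average of the energy, and then its maximum. This order of estimates is used by Koike--\^Otani--Uchida \cite[Section 3.5]{KOU} for periodic problems with convex energies. There the second step comes from coercivity of a subdifferential, and here it comes from a Pohozaev identity. The first step requires a bound for the force on the boundary which does not depend on the energy. The new point is that such a bound holds, and with the optimal constant.

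\section{Main Results}

\subsection{Preliminary}

We write $B_r$ for the open ball of radius $r$ about the origin. A Radon measure $\mu$ is \emph{integer rectifiable} if it is the restriction of $\Ha^{n-1}$ to a countably $(n-1)$-rectifiable set, with integer multiplicity. Then $\dv_\mu$ denotes the divergence along the approximate tangent plane, and $\perp$ the projection onto its normal. The normal velocity vector of a smooth family $\Gamma_t$ is denoted by $\dot\Gamma$.

\begin{definition}\label{def}
A family $(\mu_t)_{t\in\R}$ of Radon measures on $\R^n$ is an \emph{integral Brakke flow with boundary $\Gamma_t$} if the following two conditions hold.
\begin{itemize}
\item[(B.1)] For a.e.\ $t$, the measure $\mu_t$ is integer rectifiable, and there are vector fields $H\in L^2(\mu_t)$ and $\nu\in L^\infty(\Gamma_t)$ with $|\nu|\le1$ such that
\[
\int\dv_{\mu_t}X\,d\mu_t=-\int H\cdot X\,d\mu_t+\int_{\Gamma_t}\nu\cdot X\,d\Ha^{n-2}
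\qquad\forall X\in C^1_c(\R^n;\R^n).
\]
\item[(B.2)] For all $a<b$ we have $\int_a^b\!\int(1+|H|^2)\,d\mu_t\,dt<\infty$, and every nonnegative $\phi\in C^2_c(\R^n\times[a,b])$ satisfies
\[
\Big[\int\phi\,d\mu_t\Big]_{t=a}^{t=b}\le\int_a^b\!\!\int\big(\phi_t+H\cdot\nabla\phi-\phi|H|^2\big)\,d\mu_t\,dt
+\int_a^b\!\!\int_{\Gamma_t}\phi\,\nu\cdot\dot\Gamma\,d\Ha^{n-2}dt .
\]
\end{itemize}
We say that $\mu_t$ \emph{spans} $\Gamma_t$ if $\spt\mu_t$ meets every closed curve in $\R^n\setminus\Gamma_t$ whose linking number with $\Gamma_t$ is odd.
\end{definition}

Conditions (B.1) and (B.2) are those of \cite{Wh}, written for a moving boundary. White also requires $H$ to be normal, which is automatic by \cite[Chapter 5]{Br}. For a smooth surface, $\nu$ is the outer unit conormal. The spanning condition excludes the zero flow, and it implies $\Gamma_t\subset\spt\mu_t$.

Put $W(s)=(1-s^2)^2/4$ and $\sigma=\int_{-1}^1\sqrt{2W(s)}\,ds$. With a solution of
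\begin{equation}\label{AC}
u_t=\Delta u-\e^{-2}W'(u)
\end{equation}
we associate the energy density and the stress tensor
\[
e=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\qquad \St=eI-\e\,\nabla u\otimes\nabla u .
\]
Direct calculation gives
\begin{equation}\label{local}
\partial_te=\dv(\e u_t\nabla u)-\e u_t^2,\qquad \dv\St=-\e u_t\nabla u .
\end{equation}
We use the following interior result of Ilmanen \cite{Il1}, Soner \cite{So} and Tonegawa \cite{To}; for the local setting see \cite[Section 2]{To}.

\begin{proposition}\label{interior}
Let $B$ be a ball, $J$ a bounded open interval and $\e_k\to0$. Let $u_k$ be smooth solutions of \eqref{AC} in $B\times J$ with $\e=\e_k$, such that $|u_k|\le1$ and
\[
\sup_k\Big(\sup_{t\in J}\int_Be_k\,dx+\int_J\!\int_B\e_k(\partial_tu_k)^2\,dx\,dt\Big)<\infty .
\]
Suppose that $\sigma^{-1}e_k(\cdot,t)\,dx\to\mu_t$ as Radon measures in $B$ for every $t\in J$. Then $\mu_t$ is integer rectifiable for a.e.\ $t$, and
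$\frac{\e_k}2|\nabla u_k|^2-\frac1{\e_k}W(u_k)\to0$ in $L^1_{\rm loc}(B\times J)$.
\end{proposition}

Standard interior and boundary estimates for parabolic equations \cite{LSU} are used without further reference.

\subsection{Assumptions}

We allow the motion to be periodic up to a rotation.
\begin{itemize}
\item[(A.0)] $n\ge3$ and $\Gamma_t=\gamma(\Gamma,t)$, where $\Gamma$ is a nonempty closed $(n-2)$-manifold, $\gamma:\Gamma\times\R\to\R^n$ is smooth, and each $\gamma(\cdot,t)$ is an embedding.
\item[(A.1)] There are $T>0$ and $\mathcal R\in O(n)$ such that $\Gamma_{t+T}=\mathcal R\Gamma_t$ for all $t$.
\end{itemize}
Problem (MP) corresponds to $\mathcal R=I$. Put $\tau(x,t)=(\mathcal Rx,t+T)$ and
\[
R_0=\max_t\max_{x\in\Gamma_t}|x|,\qquad \ell=\max_t\Ha^{n-2}(\Gamma_t),\qquad
\mathcal A=\int_0^T\!\!\int_{\Gamma_t}|\dot\Gamma|\,d\Ha^{n-2}dt .
\]
Thus $\mathcal A$ is the area swept out by the boundary in one period. Let $d(x,t)$ be the distance from $x$ to $\Gamma_t$. By (A.1), the $\Gamma_t$ have tubular neighborhoods of uniform size, with uniform bounds on all derivatives.

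The set $\mathcal U=\{(x,t);~x\notin\Gamma_t\}$ is connected and diffeomorphic to $(\R^n\setminus\Gamma_0)\times\R$. Let $L$ be the flat Euclidean line bundle over $\mathcal U$ whose holonomy along a loop is $-1$ exactly when the linking number is odd. Locally, a section of $L$ is a real function defined up to sign. Since $W$ is even, \eqref{AC} makes sense for sections, and $|u|$, $e$, $\St$, $u_t\nabla u$ are globally defined.

The set $\{|x|>R_0\}\times\R$ is simply connected. We fix a parallel unit section over it and call it $1$. Since $\tau$ preserves the holonomy, it has a unique lift to $L$ which preserves the metric, the connection and the section $1$. This gives a meaning to $u\circ\tau$.

\subsection{Statements of Main Results}

Let $R=R_0+1$ and $0<\delta\le1/2$. For small $\e>0$ put $\rho=\delta\e$ and
\[
\Omega_t=\{x\in B_R;~d(x,t)>\rho\},\qquad \Sigma_t=\{x;~d(x,t)=\rho\}.
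\]
We consider the following problem for a section $u$ of $L$:
\begin{equation*}
\text{(MP)}_{\e,\delta}\quad
\begin{cases}
~u_t=\Delta u-\e^{-2}W'(u) &\text{in }\Omega_t,\ t\in\R,\\
~u=0\ \text{ on }\Sigma_t,\quad u=1\ \text{ on }\partial B_R,\\
~u\circ\tau=u,\quad |u|\le1 .
\end{cases}
\end{equation*}
For $p\in\Gamma_t$ let $S_p$ be the unit circle in the normal plane at $p$, and define the boundary force by
\[
F(p,t)=\frac{\e\rho}2\int_{S_p}|\nabla u(p+\rho\omega,t)|^2\,\omega\,d\omega .
\]
Our first result concerns this approximate problem.

\begin{theorem}\label{Th1}
Assume {\rm (A.0)} and {\rm (A.1)}. There are $\delta_k\in(0,1/2]$, $\e_k\to0$ and smooth solutions $u_k$ of {\rm (MP)}$_{\e_k,\delta_k}$ such that
\begin{gather}
\sup|F_k|\le\sigma+\frac1k,\qquad \rho_k\sup_t\int_{\Sigma_t}e_k\,d\Ha^{n-1}\le\frac1k,\label{force}\\
\sup_k\Big(\sup_t\int_{\Omega_t}e_k\,dx+\int_0^T\!\!\int_{\Omega_t}\e_k(\partial_tu_k)^2\,dx\,dt\Big)<\infty .\label{energy}
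\end{gather}
\end{theorem}

Passing to the limit, we obtain the solution of (MP).

\begin{theorem}\label{Th2}
Assume {\rm (A.0)} and {\rm (A.1)}. There is an integral Brakke flow $(\mu_t)$ with boundary $\Gamma_t$ such that, for every $t$,
\[
\mu_{t+T}=\mathcal R_\#\mu_t,\qquad \mu_t\text{ spans }\Gamma_t,\qquad \spt\mu_t\subset\overline B_{R_0}.
\]
Moreover,
\begin{equation}\label{bounds}
\int_0^T\!\!\int|H|^2d\mu_t\,dt\le\mathcal A,\qquad
\sup_t\mu_t(\R^n)\le\mathcal A+\frac1{n-2}\Big(R_0\ell+\frac{R_0^2\mathcal A}{4T}\Big).
\end{equation}
\end{theorem}

\begin{remark}
i) Every integer multiple of a solution satisfies all the conditions of Definition \ref{def} except possibly $|\nu|\le1$. Hence no bound for the area is possible without control of the boundary force.

ii) The quantity $\mathcal A$ does not change when the motion is slowed down. Thus the bounds \eqref{bounds} are uniform in the quasi-static limit $T\to\infty$.

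iii) We treat hypersurfaces only. We do not prove that the flow is ``standard'' in the sense of \cite{Wh}, and we make no claim of boundary regularity.
\end{remark}

\section{Proofs of Main Results}

\subsection{Scheme of Proofs}

The argument has four steps.
\begin{itemize}
\item[\bf Step 1] We solve (MP)$_{\e,\delta}$ by Schauder's theorem, and show that no energy remains outside $\overline B_{R_0}$.
\item[\bf Step 2] We prove \eqref{force} by a blow-up at the boundary.
\item[\bf Step 3] We deduce \eqref{energy}, which completes the proof of Theorem \ref{Th1}.
\item[\bf Step 4] We pass to the limit up to the boundary and prove Theorem \ref{Th2}.
\end{itemize}
Apart from the existence statement in Step 1, all arguments apply to any smooth solution of (MP)$_{\e,\delta}$.

\subsection{Step 1 (Existence of Approximate Solutions)}

\begin{lemma}\label{exist}
For small $\e$, problem {\rm (MP)}$_{\e,\delta}$ has a smooth solution.
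\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $L^2$ sections $u_0$ over $\Omega_0$ with $|u_0|\le1$. It is closed and convex. A smooth family of diffeomorphisms $\Omega_0\to\Omega_t$ turns the equation into a uniformly parabolic one on a fixed domain and a fixed bundle. For $u_0\in\mathcal K$, the initial boundary value problem has a unique solution with $|u|\le1$. Indeed, one first modifies $W'$ outside $[-1,1]$ to be globally Lipschitz without changing its sign, and then tests with $(|u|-1)_+u/|u|$.

The solution is smooth for $t>0$, with bounds independent of $u_0$, and it depends continuously on $u_0$ in $L^2$. Hence $u_0\mapsto(u\circ\tau)(\cdot,0)$ is a continuous compact map of $\mathcal K$ into itself. It has a fixed point by Schauder's theorem. The $\tau$-invariant extension of the corresponding solution is a weak solution for all $t$, and therefore smooth.
\end{proof}

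\begin{lemma}\label{outside}
Let $K\subset\{R_0<|x|<R\}$ be compact. For small $\e$, every solution of {\rm (MP)}$_{\e,\delta}$ satisfies $e\le C_K\e$ on $K\times\R$, where $C_K$ does not depend on $\e$ and $\delta$.
\end{lemma}

\begin{proof}
Choose $R_0<R_1<R_2<\min_K|x|$. On the shell $R_1\le|x|\le R$ we regard $u$ as a function. Put
\[
b_r=q-\eta,\qquad q=\tanh\frac{|x|-r}{\sqrt2\,\e},\qquad \eta=\frac\e{2R}.
\]
For small $\e$,
\begin{align*}
\e^2\Delta b_r-W'(b_r)&=\frac{(n-1)\e}{\sqrt2\,|x|}(1-q^2)+\eta(3q^2-1)-3q\eta^2+\eta^3\\
&\ge\eta(1+q^2)-3\eta^2>0 .
\end{align*}
For $r\ge R_2$ and small $\e$, we have $b_r<-1$ on $\partial B_{R_1}$ and $b_r<1$ on $\partial B_R$. For large $r$, we have $b_r<-1$ on the whole shell.

Now decrease $r$ to $R_2$. By $\tau$-invariance, $u-b_r$ attains its minimum. If this minimum became zero, it would be attained at an interior point, where
\[
0=u_t\ge\Delta b_r-\e^{-2}W'(b_r)>0 .
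\]
This is impossible, so $u>b_{R_2}$. Near $K$ we thus have $0\le1-u\le C\e$ and $|u_t-\Delta u|\le C/\e$. The interior estimate on cylinders of radius $\e$ gives $|\nabla u|\le C$ on $K$, and the lemma follows.
\end{proof}

\subsection{Step 2 (Estimate of the Boundary Force)}

We use cylindrical coordinates $(r,\theta,z)$ on $\R^2\times\R^{n-2}$, with $\theta\in\R$. Let $\mathcal M_\delta$ be the set of smooth functions $u(r,\theta,z,t)$, defined for $r\ge\delta$ and all $\theta,z,t$, such that
\[
u_t=\Delta u-W'(u),\qquad |u|\le1,\qquad u|_{r=\delta}=0,\qquad u(r,\theta+2\pi,z,t)=-u(r,\theta,z,t).
\]
No bound on the energy is assumed. Put
\[
\kappa(\delta)=\sup_{u\in\mathcal M_\delta}\Big|\frac\delta2\int_0^{2\pi}u_r(\delta,\theta,0,0)^2e^{i\theta}\,d\theta\Big| .
\]
The next estimate is proved in the Appendix.

\begin{proposition}\label{model}
$\limsup_{\delta\to0}\kappa(\delta)\le\sigma$.
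\end{proposition}

\begin{lemma}\label{blow}
Fix $\delta$. For any solutions of {\rm (MP)}$_{\e,\delta}$ we have
\[
\limsup_{\e\to0}\,\sup|F|\le\kappa(\delta),\qquad \limsup_{\e\to0}\,\sup_t\int_{\Sigma_t}e\,d\Ha^{n-1}<\infty .
\]
\end{lemma}

\begin{proof}
Take $\e_j\to0$ and arbitrary points $p_j\in\Gamma_{t_j}$. Consider the solutions in the variables $(x-p_j)/\e_j$ and $(t-t_j)/\e_j^2$, rotated so that the normal plane at $p_j$ is $\R^2\times\{0\}$. The rescaled domains converge smoothly on compact sets to $\{r>\delta\}$, and the holonomy around the axis is $-1$.

Since $|u|\le1$, the rescaled solutions are bounded in $C^m$ on compact sets, up to the boundary, for every $m$. A subsequence converges to an element of $\mathcal M_\delta$. The quantity $F$ is invariant under this scaling, which proves the first assertion. The same bounds give $e\le C_\delta/\e$ on $\Sigma_t$. The second assertion follows because $\Ha^{n-1}(\Sigma_t)\le C\e$.
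\end{proof}

Choose $\delta_k$ with $\kappa(\delta_k)\le\sigma+1/(2k)$. Then choose $\e_k\le1/k$ so small that the solution from Lemma \ref{exist} satisfies \eqref{force}. From now on we mostly omit the index $k$, and $C$ denotes constants independent of $k$.

Let $\nn$ be the outer unit normal of $\Omega_t$. At the point $p+\rho\omega\in\Sigma_t$ we have $\nn=-\omega$, and $\nabla u$ is parallel to $\nn$. Hence
\[
\St\nn=\Big(\frac\e2|\nabla u|^2-\frac1{4\e}\Big)\omega,\qquad |\St\nn|\le e .
\]
The area element of $\Sigma_t$ is $(1+O(\rho))\rho\,d\omega\,d\Ha^{n-2}(p)$, and $\int_{S_p}\omega\,d\omega=0$. Thus \eqref{force} gives, for every vector field $X$ of class $C^1$ near $\Gamma_t$,
\begin{equation}\label{tube}
\Big|\int_{\Sigma_t}X\cdot\St\nn\,d\Ha^{n-1}-\int_{\Gamma_t}X\cdot F\,d\Ha^{n-2}\Big|\le\frac Ck\|X\|_{C^1}.
\end{equation}

\subsection{Step 3 (Proof of Theorem \ref{Th1})}

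Extend $\dot\Gamma$ to a tubular neighborhood as a constant on each normal disc. The outer normal velocity of $\Sigma_t$ is $\dot\Gamma\cdot\nn$, so $u_t=-(\dot\Gamma\cdot\nn)\partial_{\nn}u$ on $\Sigma_t$. Therefore
\[
\e u_t\partial_{\nn}u+(\dot\Gamma\cdot\nn)e=\dot\Gamma\cdot\St\nn\quad\text{on }\Sigma_t .
\]
On $\partial B_R$ we have $u_t=0$. By \eqref{local}, all $\phi$ and $X$ of class $C^1$ satisfy
\begin{align}
\frac d{dt}\int_{\Omega_t}\phi e&=\int_{\Omega_t}\big(\phi_te-\phi\,\e u_t^2-\e u_t\nabla u\cdot\nabla\phi\big)+\int_{\Sigma_t}\phi\,\dot\Gamma\cdot\St\nn,\label{I}\\
\int_{\Omega_t}\St:\nabla X&=\int_{\Omega_t}\e u_t\nabla u\cdot X+\int_{\partial\Omega_t}X\cdot\St\nn .\label{II}
\end{align}
Put $E(t)=\int_{\Omega_t}e$ and $D(t)=\int_{\Omega_t}\e u_t^2$. Both functions are $T$-periodic. Taking $\phi=1$ in \eqref{I} and using \eqref{force} and \eqref{tube}, we get
\begin{equation}\label{diss}
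E'+D\le C,\qquad\text{hence}\qquad \int_0^TD\,dt\le C .
\end{equation}

Next take $X=x$ in \eqref{II}. Since $n\ge3$, we have $\tr\St=ne-\e|\nabla u|^2\ge e$. On $\partial B_R$ we have $x\cdot\St\nn=-\frac{R\e}2|\nabla u|^2\le0$. The integral over $\Sigma_t$ is bounded, again by \eqref{force} and \eqref{tube}. Consequently
\[
E\le R\sqrt{2ED}+C,\qquad\text{so that}\qquad E\le2R^2D+C .
\]
Thus $\int_0^TE\,dt\le C$, and $E(t_0)\le C$ at a minimum point $t_0$ of $E$. Integrating the first inequality of \eqref{diss} from $t_0$ to $t\in[t_0,t_0+T]$, we obtain $\sup E\le C$. This proves \eqref{energy}. \qed

\subsection{Step 4 (Proof of Theorem \ref{Th2})}

We extend $e$, $\St$ and $u_t\nabla u$ by zero to $B_R\setminus\Omega_t$, and put $\mu^k_t=\sigma^{-1}e\,dx$. Let $\phi\in C^1_c(B_R)$. By \eqref{I}, \eqref{tube} and Theorem \ref{Th1}, the functions $t\mapsto\int\phi\,d\mu^k_t$ are uniformly bounded and have uniformly bounded variation on bounded intervals. Helly's theorem and a diagonal argument give a subsequence such that
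\[
\mu^k_t\to\mu_t\quad\text{in }B_R\ \text{ for every }t .
\]
Clearly $\mu_{t+T}=\mathcal R_\#\mu_t$. By Lemma \ref{outside}, $\spt\mu_t\subset\overline B_{R_0}$. We regard $\mu_t$ as a measure on $\R^n$, and it suffices to verify (B.1) and (B.2) for test functions supported in $B_R$. Put $\bar\mu=\mu_t\,dt$.

We first show that no energy accumulates on the boundary.

\begin{lemma}\label{nomass}
$\displaystyle\lim_{r\to0}\,\limsup_{k\to\infty}\int_0^T\!\!\int_{\{d<r\}}e\,dx\,dt=0$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In this proof, double integrals are taken over $0<t<T$, $x\in\Omega_t$, and $C$ is also independent of the small number $r$.

We begin with the potential energy. Use $X=\chi(d/r)\,d\,\nabla d$ in \eqref{II}. Then $|X|\le2r$ and $|\nabla X|\le C$. On $\{d<r\}$ we have $\nabla X=P+O(r)$, where $P$ is an orthogonal projection of rank two, and
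\[
\St:P=2e-\e|P\nabla u|^2\ge2W(u)/\e .
\]
Since $|X|=\rho$ on $\Sigma_t$, the boundary term tends to zero by \eqref{force}. Using \eqref{energy}, we find
\begin{equation}\label{pot}
\limsup_{k\to\infty}\iint_{\{d<r\}}\frac{W(u)}\e\le Cr+C\,\bar\mu\big(\{r\le d\le2r,~0\le t\le T\}\big).
\end{equation}
The right-hand side tends to zero as $r\to0$.

Next multiply \eqref{AC} by $\zeta^2u$, where $\zeta=\chi(d/2\e)$. The boundary terms vanish by $\tau$-invariance and because $u=0$ on $\Sigma_t$. The support of $\zeta$ has measure $O(\e^2)$ in one period, so
\[
\iint\zeta^2|\nabla u|^2\le C\iint\big(|\nabla\zeta|^2+|\zeta_t|+\e^{-2}\zeta^2\big)\le C .
\]
Hence
\begin{equation}\label{core}
\iint_{\{d<2\e\}}\e|\nabla u|^2\le C\e .
\end{equation}

Finally, let $\zeta=\chi(d/r)(1-\chi(d/\e))$. Since $\rho\le\e/2$, interior estimates give $|\nabla u|\le C/\e$ on the support of $\zeta$. Since $\Gamma_t$ has codimension two, $\iint(|\nabla\zeta|^2+|\zeta_t|)\le C$. Multiplying \eqref{AC} by $\e\zeta^2W'(u)$, we obtain
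\[
\iint\zeta^2\Big(\e W''(u)|\nabla u|^2+\frac{W'(u)^2}\e\Big)
=\iint\Big(\e W(u)\,\partial_t\zeta^2-2\e\zeta W'(u)\nabla\zeta\cdot\nabla u\Big).
\]
The last integrand is at most $C\e|\zeta_t|+\zeta^2W'(u)^2/\e+\e^3|\nabla\zeta|^2|\nabla u|^2$. Therefore $\iint\zeta^2\e W''(u)|\nabla u|^2\le C\e$. The elementary inequality $W''\ge1-9W$ and the gradient bound now yield
\[
\iint_{\{2\e\le d\le r\}}\e|\nabla u|^2\le C\iint_{\{d<2r\}}\frac{W(u)}\e+C\e .
\]
Together with \eqref{pot} and \eqref{core}, this proves the lemma.
\end{proof}

Cover $\mathcal U\cap\{|x|<R\}$ by countably many cylinders $B\times J$ which are compactly contained in it. The bundle $L$ is trivial over each of them, so Proposition \ref{interior} applies. By Lemma \ref{nomass}, $\mu_t(\Gamma_t)=0$ for a.e.\ $t$. We conclude that $\mu_t$ is integer rectifiable in $\R^n$ for a.e.\ $t$, and that
\[
\sigma^{-1}\e|\nabla u|^2\,dx\,dt\to\bar\mu\quad\text{in }B_R\times\R .
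\]
Along a further subsequence we therefore have
\begin{equation}\label{limits}
\sigma^{-1}\e\,\nabla u\otimes\nabla u\,dx\,dt\to N\bar\mu,\qquad
-\sigma^{-1}\e u_t\nabla u\,dx\,dt\to H\bar\mu
\end{equation}
as measures. Here $N$ is a symmetric matrix field with $N\ge0$ and $\tr N=1$. The existence of the density $H$ follows from the Cauchy--Schwarz inequality and the Riesz representation theorem, which also give
\begin{equation}\label{lsc}
\int_a^b\!\!\int\phi|H|^2\,d\mu_t\,dt\le\liminf_{k\to\infty}\,\sigma^{-1}\int_a^b\!\!\int_{\Omega_t}\phi\,\e u_t^2\,dx\,dt
\end{equation}
for continuous $\phi\ge0$. The convergence in \eqref{limits} persists on each interval $[a,b]$, because by \eqref{energy} neither sequence concentrates in time. By \eqref{force} we may also assume that $\sigma^{-1}F_k\to\nu$ weakly-$*$ in $L^\infty(d\Ha^{n-2}dt)$, with $|\nu|\le1$.

{\it Verification of} (B.1). Multiply \eqref{II} by a test function of $t$, integrate, and let $k\to\infty$, using \eqref{tube}. For a.e.\ $t$ and all $X\in C^1_c(B_R;\R^n)$ we get
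\begin{equation}\label{var}
\int(I-N):\nabla X\,d\mu_t=-\int H\cdot X\,d\mu_t+\int_{\Gamma_t}\nu\cdot X\,d\Ha^{n-2}.
\end{equation}
Fix such a $t$ for which $\mu_t$ is integer rectifiable. Let $x_0\notin\Gamma_t$ be a Lebesgue point of $N$ and $H$ at which $\mu_t$ has a tangent plane $\Pi$, with unit normal $\xi$. Use $\lambda^{2-n}X((x-x_0)/\lambda)$ in \eqref{var} and let $\lambda\to0$. This gives
\[
(I-N(x_0)):\int_\Pi\nabla X\,d\Ha^{n-1}=0\qquad\forall X\in C^1_c(\R^n;\R^n),
\]
whence $N(x_0)\xi=\xi$. As $N\ge0$ and $\tr N=1$, it follows that
\begin{equation}\label{N}
N=\xi\otimes\xi\qquad\mu_t\text{-a.e.}
\end{equation}
Thus \eqref{var} is (B.1).

{\it Verification of} (B.2). Integrate \eqref{I} over $[a,b]$, divide by $\sigma$, and let $k\to\infty$. By \eqref{tube}, \eqref{limits} and \eqref{lsc}, the result is (B.2).

{\it Verification of the spanning condition.} Fix any $t$, and suppose that a closed curve $c$ with odd linking number avoids $\Gamma_t\cup\spt\mu_t$. Projecting radially the part of $c$ outside $B_{R_0+1/2}$ and smoothing, we may assume that $c$ is a smooth curve in $B_R$. For small $\eta>0$, the compact set $K=c+\overline B_\eta$ lies in $B_R$ and also avoids $\Gamma_t\cup\spt\mu_t$.

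Let $k$ be large and $|y|\le\eta$. The holonomy along $c+y$ is $-1$, so $u$ vanishes somewhere on this curve. If $|u|\le1/2$ on the whole curve, then $e\ge W(1/2)/\e$ there. Otherwise
\[
\int_{c+y}e\,ds\ge\int_{c+y}\sqrt{2W(u)}\,|\partial_su|\,ds\ge\int_0^{1/2}\sqrt{2W(s)}\,ds .
\]
In both cases $\int_{c+y}e\,ds$ is bounded below independently of $k$ and $y$. Integrating in $y$ gives $\liminf_k\mu^k_t(K)>0$. Hence $\mu_t(K)>0$, a contradiction.

{\it Verification of} \eqref{bounds}. The function $m(t)=\mu_t(\R^n)$ is $T$-periodic. Taking $\phi=1$ near $\overline B_{R_0}$ in (B.2), we obtain the first bound in \eqref{bounds}, and also $m(b)\le m(a)+\mathcal A$ for $a\le b\le a+T$. Taking $X=x$ near $\overline B_{R_0}$ in (B.1), we obtain for a.e.\ $t$
\[
(n-1)m\le R_0\int|H|\,d\mu_t+R_0\ell\le m+\frac{R_0^2}4\int|H|^2d\mu_t+R_0\ell .
\]
Averaging over a period gives
\begin{equation}\label{mean}
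(n-2)\inf m\le R_0\ell+\frac{R_0^2\mathcal A}{4T},
\end{equation}
and the second bound follows. \qed

\section{Application}

We now solve Plateau's problem for \eqref{rot}.

\begin{theorem}\label{Th3}
Let $n\ge3$, let $\Gamma\subset\overline B_{R_0}$ be a nonempty smooth closed submanifold of dimension $n-2$, and let $A$ be any skew-symmetric matrix. There are an integer rectifiable measure $\mu$ which spans $\Gamma$ and is supported in $\overline B_{R_0}$, and a vector field $\nu$ on $\Gamma$ with $|\nu|\le1$, such that
\[
\int\dv_\mu X\,d\mu=-\int(Ax)^\perp\cdot X\,d\mu+\int_\Gamma\nu\cdot X\,d\Ha^{n-2}\qquad\forall X\in C^1_c(\R^n;\R^n).
\]
The measures $(e^{tA})_\#\mu$ form an integral Brakke flow with boundary $e^{tA}\Gamma$, and
\[
\mu(\R^n)\le\frac{R_0}{n-2}\Big(1+\frac{\|A\|R_0^2}4\Big)\Ha^{n-2}(\Gamma).
\]
\end{theorem}

\begin{proof}
We may assume $R_0=\max_\Gamma|x|$. The family $\Gamma_t=e^{tA}\Gamma$ satisfies (A.0) and (A.1) with $T=1$ and $\mathcal R=e^A$. We replace Lemma \ref{exist} by the following construction.

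For $w\in\mathcal K$, let $v$ be the section over $\Omega_0$ which solves
\[
-\Delta v-Ax\cdot\nabla v+2\e^{-2}v=\e^{-2}(3w-w^3),\qquad v=0\text{ on }\Sigma_0,\quad v=1\text{ on }\partial B_R .
\]
This problem is uniquely solvable, since $Ax$ is divergence free and the associated bilinear form is coercive. As $|3w-w^3|\le2$, the maximum principle gives $|v|\le1$. The map $w\mapsto v$ is continuous and compact on $\mathcal K$, so it has a fixed point $v$, which is smooth. Lifting the rotations to $L$ by parallel transport, put $u(x,t)=v(e^{-tA}x)$. Then $u_t=-Ax\cdot\nabla u$, and $u$ solves (MP)$_{\e,\delta}$.

Apply Steps 2--4 to these solutions. The limit satisfies $\mu_t=(e^{tA})_\#\mu_0$ for every $t$. Moreover,
\[
-\e u_t\nabla u=\e(\nabla u\otimes\nabla u)Ax,
\]
so \eqref{limits} and \eqref{N} give $H=NAx=(Ax)^\perp$ for a.e.\ $t$. Rotating back from one such time proves the identity for $\mu=\mu_0$. The bound for the mass is \eqref{mean}, because $m$ is constant and $\mathcal A\le\|A\|R_0\ell$.
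\end{proof}

\appendix
\section{Appendix}

We prove Proposition \ref{model}. The idea is to compare every element of $\mathcal M_\delta$ with a solution whose zero set is a half-line. The reflection used for this is in the spirit of Beurling's projection theorem and of two-point maximum principles (see \cite{An}). The flux computation below is a Hamiltonian identity of the kind studied in \cite{Gu}.

We need the following form of the maximum principle.
\begin{itemize}
\item[(M)] Let $O\subset\R^j\times\R$ be open. Let $w$ be bounded and continuous on $\overline O$, with $w\le0$ on $\partial O$. Suppose that, on the set where $w>0$, the function $w$ is of class $C^2$ and $w_t-\Delta w+b_0w\le0$, with a constant $b_0>0$. Then $w\le0$.
\end{itemize}
Indeed, at a positive maximum of $w-\eta(1+|x|^2+t^2)^{1/2}$ we have $b_0w\le C\eta$, and we let $\eta\to0$.

Fix $\Lambda>1$. Let $G\subset\R^2$ be the strip $\{|y_2|<\Lambda\}$ with the slit $\{y_1\ge0,~y_2=0\}$ removed.

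\begin{lemma}\label{slit}
There is a continuous function $U:\overline G\to[0,1]$ with the following properties.
\begin{itemize}
\item[\rm (i)] Let $w:\overline G\times\R^{n-2}\times\R\to[0,1]$ be continuous and vanish on the slit. Suppose that $w$ is smooth and $w_t\le\Delta w-W'(w)$ at the interior points where $w>0$. Then $w\le U$.
\item[\rm (ii)] There are constants $c,C\ge0$ such that $U(-r,0)\le c\sqrt r+Cr$ for all $r>0$, and
\[
\frac\pi4c^2\le\sigma+\frac2\Lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $U_0=1$. Let $U_{j+1}$ be the bounded solution of
\[
(-\Delta+2)U_{j+1}=3U_j-U_j^3\ \text{ in }G,\qquad U_{j+1}=0\text{ on the slit},\quad U_{j+1}=1\text{ for }|y_2|=\Lambda .
\]
It is continuous on $\overline G$, since every boundary point of $G$ is regular. The function $3s-s^3$ increases from $0$ to $2$ on $[0,1]$. Hence (M) and induction give $0\le U_{j+1}\le U_j$, and also $w\le U_j$ for every $w$ as in (i). The limit $U$ satisfies (i). It is even in $y_2$, solves $\Delta U=W'(U)$ in $G$, and takes the boundary values continuously.

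We examine $U$ at the tip of the slit, identifying $\R^2$ with $\mathbb C$. The function $\tilde U(\zeta)=U(\zeta^2)$ on the upper half of the unit disc vanishes on the diameter. Its odd extension solves $\Delta\tilde U=4|\zeta|^2W'(\tilde U)$, so it is smooth. Hence, for some $c\ge0$ and $0<\theta<2\pi$,
\begin{equation}\label{tip}
U=c\sqrt r\sin\frac\theta2+O(r),\qquad \nabla U=\nabla\Big(c\sqrt r\sin\frac\theta2\Big)+O(1)\qquad(r\to0).
\end{equation}
Since $U\le1$, this gives the first inequality in (ii).

Applying (i) to $w=U(y_1+h,y_2)$ with $h>0$, we see that $U$ is nonincreasing in $y_1$. As $y_1\to\pm\infty$, it therefore converges to functions $q_\pm(y_2)$. By elliptic estimates the convergence is in $C^1$ on each half of the strip.

The vector field
\[
Y=\Big(\frac12|\nabla U|^2+W(U)\Big)e_1-\partial_1U\,\nabla U
\]
is divergence free in $G$. Its normal component vanishes on the slit and on $|y_2|=\Lambda$, since $\partial_1U=0$ there. By \eqref{tip}, its flux out of the disc of radius $r$ tends, as $r\to0$, to
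\[
\int_0^{2\pi}\Big(\frac{c^2}8\cos\theta+\frac{c^2}4\sin^2\frac\theta2\Big)d\theta=\frac\pi4c^2 .
\]
The divergence theorem now gives
\[
\frac\pi4c^2=\int_{-\Lambda}^\Lambda\Big(\frac{(q_+')^2}2+W(q_+)\Big)-\int_{-\Lambda}^\Lambda\Big(\frac{(q_-')^2}2+W(q_-)\Big)
\le2\int_0^\Lambda\Big(\frac{(q_+')^2}2+W(q_+)\Big).
\]
On $[0,\Lambda]$, the function $q=q_+$ satisfies $q''=W'(q)\le0$, $q(0)=0$, $q(\Lambda)=1$ and $q\le1$. Hence it is concave and nondecreasing, and $0\le q'(\Lambda)\le1/\Lambda$. Moreover $(q')^2=2W(q)+q'(\Lambda)^2$. Therefore
\[
\frac\pi4c^2\le2\int_0^\Lambda(q')^2\,dy_2=2\int_0^1\sqrt{2W(s)+q'(\Lambda)^2}\,ds\le\sigma+\frac2\Lambda .\qedhere
\]
\end{proof}

\begin{lemma}\label{reflect}
For every $\delta>0$ and $u\in\mathcal M_\delta$ we have $|u(r,\theta,z,t)|\le U(-r,0)$.
\end{lemma}

\begin{proof}
Fix an angle $\alpha$. Omitting the variables $r,z,t$, define for $0\le\theta\le2\pi$
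\[
Z(\theta)=\frac{u(\alpha+\theta)-u(\alpha-\theta)}2,\qquad S(\theta)=\frac{u(\alpha+\theta)+u(\alpha-\theta)}2 .
\]
Both $S+Z$ and $S-Z$ solve $u_t=\Delta u+u-u^3$. Subtracting the two equations gives
\[
Z_t-\Delta Z+W'(Z)=-3S^2Z .
\]
Thus $|Z|$ is a subsolution where it is positive. It vanishes for $r=\delta$ and for $\theta=0$. It also vanishes for $\theta=2\pi$, because $u(\alpha+2\pi)=u(\alpha-2\pi)$.

Extend $|Z|$ by zero to $r<\delta$. By Lemma \ref{slit}\,(i), $|Z|\le U$ on $\overline G$. Finally, $u(\alpha-\pi)=-u(\alpha+\pi)$ gives $Z(\pi)=u(\alpha+\pi)$. Since $\alpha$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{model}]
Let $\delta_j\to0$ and $u_j\in\mathcal M_{\delta_j}$. For $r\ge1$ put
\[
v_j(r,\theta,z,t)=\delta_j^{-1/2}u_j(\delta_jr,\theta,\delta_jz,\delta_j^2t).
\]
By the two lemmas, $|v_j|\le c\sqrt r+C\delta_j^{1/2}r$. Moreover $|\partial_tv_j-\Delta v_j|\le\delta_j^2|v_j|$. Hence a subsequence converges locally uniformly up to $r=1$, together with its spatial gradient. The limit $v$ solves the heat equation for all $t$, and
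\[
v|_{r=1}=0,\qquad |v|\le c\sqrt r,\qquad v(r,\theta+2\pi,z,t)=-v(r,\theta,z,t).
\]

For odd integers $l$, put $f_l=\frac{\sqrt r}{2\pi}\int_0^{2\pi}v\,e^{-il\theta/2}d\theta$. Then
\[
\partial_tf_l=\partial_r^2f_l+\Delta_zf_l-\frac{l^2-1}{4r^2}f_l,\qquad f_l|_{r=1}=0,\qquad |f_l|\le cr .
\]
Let $|l|\ge3$ and let $\eta>0$ be small. The function $\eta r^2$ is a supersolution of this equation, and it dominates $|f_l|$ for $r\ge c/\eta$. Apply (M) on the slab $1<r<c/\eta$ to $\pm\operatorname{Re}f_l-\eta r^2$ and $\pm\operatorname{Im}f_l-\eta r^2$. Letting $\eta\to0$, we obtain $f_l=0$.

If $l=\pm1$, the odd extension of $f_l$ across $r=1$ is an entire solution of the heat equation with at most linear growth in space, uniformly in $t$. By Liouville's theorem it is a constant multiple of $r-1$. Consequently
\[
v=a\,(r^{1/2}-r^{-1/2})\cos\frac{\theta-\theta_0}2
\]
for some $a$ and $\theta_0$, and letting $r\to\infty$ shows that $|a|\le c$. Therefore
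\begin{align*}
\frac{\delta_j}2\int_0^{2\pi}\partial_ru_j(\delta_j,\theta,0,0)^2e^{i\theta}d\theta
&=\frac12\int_0^{2\pi}\partial_rv_j(1,\theta,0,0)^2e^{i\theta}d\theta\\
&\to\frac{a^2}2\int_0^{2\pi}\cos^2\frac{\theta-\theta_0}2\,e^{i\theta}d\theta=\frac\pi4a^2e^{i\theta_0}.
\end{align*}
The sequences were arbitrary, so $\limsup_{\delta\to0}\kappa(\delta)\le\frac\pi4c^2\le\sigma+2/\Lambda$. It remains to let $\Lambda\to\infty$.
\end{proof}

\end{document}
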